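\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\zq}{\zeta_q}
\newcommand{\qup}{{q\uparrow 1}}
\newcommand{\vs}{{\vec s}}
\newcommand{\va}{{\vec a}}
\newcommand{\ve}{{\vec e}}

\begin{document}

\title{The Classical Limit of $q$-Multiple Zeta Functions\\ by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Zhao's theorem on the poles of the $q$-multiple zeta
functions and their limit as $\qup$. The limit follows from one telescoping
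identity, in the manner of Ramanujan, whose coefficients are continuous at $q=1$.

\section{Introduction and definitions}

Throughout, $0<q\le 1$ and $[k]=1+q+\dots+q^{k-1}$. For $q<1$ we write
$\delta=2\pi i/\log q$. Kaneko, Kurokawa and Wakayama found that the series
$\zq(s)=\sum_{k\ge1}q^{k(s-1)}/[k]^s$ approximates the Riemann zeta function even
outside the half-plane of convergence.

\begin{thm}[{\cite[Prop.~2, Thm.~2]{KNW}}]\label{thm:knw}
For $q<1$ the function $\zq(s)$ continues meromorphically to $\C$, and
$\zq(s)\to\zeta(s)$ as $\qup$ for every $s\neq1$.
\end{thm}

Zhao \cite{Zq} extended this to the functions of $\vs=(s_1,\dots,s_d)$ given by
\begin{equation}\label{qzeta}
\zq(\vs)=\sum_{0<k_1<\dots<k_d}\ \prod_{j=1}^d\frac{q^{k_j(s_j-1)}}{[k_j]^{s_j}}.
\end{equation}
We shall use the affine coordinates
\[
u_j=u_j(\vs)=(s_j-1)+\dots+(s_d-1)\qquad(1\le j\le d)
\]
on $\C^d$, and the vector $\ve=(0,\dots,0,1)$. Adding $\ve$ to $\vs$ increases
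every $u_j$ by $1$. The series \eqref{qzeta} converges absolutely when all
$\Re u_j>0$.

At $q=1$ we get the Euler--Zagier multiple zeta function $\zeta=\zeta_1$. It
continues meromorphically to $\C^d$ \cite{AET,Zana}, and by \cite{AET} it is
holomorphic off the union $\fS_d$ of the hyperplanes
\[
s_d=1,\qquad s_{d-1}+s_d\in\{2,1,0,-2,-4,\dots\},\qquad
u_j\in\Z_{\le0}\quad(j\le d-2).
\]
These facts are needed to state the theorem. They are the only results on zeta
functions that we assume; in particular we do not use Thm.~\ref{thm:knw}.

For $q<1$ let $\fS'_d$ be the union of the hyperplanes
\[
u_d\in\delta\Z,\qquad u_d\in\Z_{<0}+\delta\Z_{\ne0},\qquad
u_j\in\Z_{\le0}+\delta\Z\quad(j<d).
\]
This is Zhao's set written in our coordinates. Call one of these hyperplanes
{\em real} if $u_j$ is an integer on it. The others satisfy
$|\Im u_j|\ge 2\pi/|\log q|$, so they leave every bounded set as $\qup$. The real
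ones make up $\fS_d\cup\fO_d$, where
\[
\fO_d=\{\vs:\ s_{d-1}+s_d\in\{-1,-3,-5,\dots\}\},\qquad \fO_1=\emptyset .
\]

\medskip
\noindent{\bf Main Theorem.} {\em
{\rm(i)} For $0<q<1$ the function $\zq$ continues meromorphically to $\C^d$. It is
holomorphic off $\fS'_d$ and has a simple pole along each hyperplane of $\fS'_d$.

{\rm(ii)} For every $\va\in\C^d\setminus\fS_d$,
\[
\lim_\qup\zq(\va)=\zeta(\va).
\]
If $\va\in\fO_d$, then $\zq(\va)$ means the constant term of the Laurent series of
$\zq(\va+z\ve)$ at $z=0$, and the polar part of this series tends to $0$.}

\medskip
The last sentence is absent from \cite{Zq}, but some such convention is
unavoidable. By (i), $\zq$ is singular along $\fO_d$ for every $q<1$. For example,
$(-3,2)\notin\fS_2$ is a pole of $\zq$, as is observed at the end of
\cite[\S6]{Zq}. At every point outside $\fS_d\cup\fO_d$, the function $\zq$ is
holomorphic for $q$ near $1$, and (ii) concerns its ordinary value. We shall in
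fact prove a locally uniform statement that holds at every point of $\C^d$
(Thm.~\ref{thm:local}).

The hard part is (ii). The proof in \cite[\S\S3--4]{Zq} builds on that of
\cite{KNW}. It applies the Euler--Maclaurin formula to both $\zeta$ and $\zq$,
expands a periodic Bernoulli polynomial in a Fourier series, integrates incomplete
beta integrals by parts repeatedly, and estimates the remainders uniformly in $q$.
We replace all of this by one identity, \eqref{trans} below. It expresses
$\zq(\vs)$ through the translates $\zq(\vs+m\ve)$, $m\ge1$, and one function of
depth $d-1$. Convergence then spreads by induction from a region where it is
evident.

The method of translation goes back to Ramanujan's formula \cite{Ram} for
$\zeta(s)$. Following a suggestion of \'Ecalle, Mehta, Saha and Viswanadham
\cite{MSV} used it to continue the multiple zeta functions; see also \cite{GS}.
Our identity reduces to theirs at $q=1$. The closest earlier work is that of Tamang
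and Sarkar \cite{TS}. They telescope powers of $q^{-k}[k]$, as we do, to find the
continuation, poles and residues of the Schlesinger--Zudilin $q$-analog for fixed
$q$. The leading coefficient $q^{-s}-1$ of their formula vanishes at $q=1$. The
point of our identity is that its leading coefficient tends to $s_d-1$, so that one
can divide by it and pass to the limit.

Section~\ref{sec:cont} proves (i). It uses the binomial expansion of
\cite[Prop.~1]{KNW} and \cite[\S2]{Zq}, which we rederive, and adds a check that
all the poles really occur. Sections~\ref{sec:trans} and~\ref{sec:proof} prove
(ii). Section~\ref{sec:val} gives an application to special values.

\section{Analytic continuation of $\zq$}\label{sec:cont}

In this section $q<1$ is fixed. Put $(s)_r=s(s+1)\cdots(s+r-1)$ and
$g(z)=1/(q^{-z}-1)$. The poles of $g$ are the points of $\delta\Z$. They are simple,
with residue $-1/\log q$.

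\begin{prop}\label{prop:cont}
With $R_j=r_j+\dots+r_d$, the series
\begin{equation}\label{binom}
\zq(\vs)=(1-q)^{s_1+\dots+s_d}\sum_{r_1,\dots,r_d\ge0}\
\prod_{j=1}^d\frac{(s_j)_{r_j}}{r_j!}\,g(u_j+R_j)
\end{equation}
continues $\zq$ meromorphically to $\C^d$. Near any point, $\zq$ becomes holomorphic
on multiplication by the equations of the hyperplanes of $\fS'_d$ through that
point, each taken once. Every hyperplane of $\fS'_d$ is a pole.
\end{prop}

\begin{proof}
For $|s|\le M$ we have $|(s)_r|\le(M)_r$, and
\begin{equation}\label{major}
\sum_{r\ge0}\frac{(M)_r}{r!}\,q^r=(1-q)^{-M}<\infty .
\end{equation}
Suppose first that all $\Re u_j>0$. In \eqref{qzeta} expand
$[k]^{-s}=(1-q)^s\sum_r (s)_rq^{kr}/r!$ and write $k_j=n_1+\dots+n_j$. The exponent
of $q$ becomes $\sum_jn_j(u_j+R_j)$, and summing over $n_1,\dots,n_d\ge1$ gives
\eqref{binom}. The multiple series converges absolutely by \eqref{major}.

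Now let $\va\in\C^d$ be arbitrary. Put $\alpha_j=u_j(\va)$ and
$P=\prod_{j}(u_j-\alpha_j)$. On a small neighborhood of $\va$ the functions
$(u_j-\alpha_j)g(u_j+R)$, $R=0,1,2,\dots$, are holomorphic and uniformly $O(q^R)$.
Since $R_j\ge r_j$, \eqref{major} shows that $P$ times the series \eqref{binom}
converges uniformly there. This gives the continuation, with $P\zq$ holomorphic at
$\va$.

Suppose that the hyperplane $u_j=\alpha_j$ is not one of those of $\fS'_d$. Then no
term of \eqref{binom} has a pole along it. Indeed, $g(u_j+R_j)$ can have one only if
$j=d$ and $\alpha_d=-r_d<0$, and then the factor $u_d+r_d$ of $(s_d)_{r_d}$ cancels
it. So $P\zq$ is divisible by $u_j-\alpha_j$, which proves the second assertion.

Finally, each hyperplane of $\fS'_d$ contains a point $\va$ with
$\alpha_j=-m+\delta n_j$ for all $j$, where $m\in\Z_{\ge0}$, $n_j\in\Z$, and either
$m=0$ or $n_d\ne0$. A term of $P\zq$ vanishes at such a point unless
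$R_1=\dots=R_d=m$, that is, unless $(r_1,\dots,r_d)=(0,\dots,0,m)$. Hence
\[
(P\zq)(\va)=\frac{(1-q)^{a_1+\dots+a_d}}{(-\log q)^d}\binom{\delta n_d}{m}\ne0 ,
\]
and all $d$ hyperplanes $u_j=\alpha_j$ are poles.
\end{proof}

\section{A translation formula}\label{sec:trans}

From now on $3/4\le q\le1$; the value $q=1$ is allowed. Put
\[
x_k=q^{-k}[k]=q^{-1}+q^{-2}+\dots+q^{-k}.
\]
This sequence is increasing, $x_k\ge k$, and for $k\ge2$
\begin{equation}\label{ratio}
\frac{x_{k-1}}{x_k}=q-\frac1{x_k}=1-\frac1{[k]} .
\end{equation}
The general term of \eqref{qzeta} is
\begin{equation}\label{term}
T_{\vec k}(\vs)=\prod_{j=1}^d\frac{x_{k_j}^{1-s_j}}{[k_j]}
=\prod_{j=1}^d\frac1{[k_j]}\Bigl(\frac{x_{k_{j-1}}}{x_{k_j}}\Bigr)^{u_j},
\qquad\text{where } x_{k_0}:=1 .
\end{equation}
Let $Z_q$ be the part of the sum \eqref{qzeta} with $k_d\ge2$. Thus $Z_q=\zq$ if
$d\ge2$, and $Z_q(s)=\zq(s)-q^{s-1}$ if $d=1$. Let $W$ be the region in which all
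$\Re u_j>d+1$.

\begin{lem}\label{lem:W}
For $\vs\in W$ and $m\ge0$ we have
$\sum_{k_d\ge2}|T_{\vec k}(\vs+m\ve)|\le2^{-m}$. Moreover $Z_q\to Z_1$ as $\qup$,
uniformly on compact subsets of $W$.
\end{lem}

\begin{proof}
The ratios in \eqref{term} are at most $1$, their product is $1/x_{k_d}\le1/k_d$, and
$[k_j]\ge1$. So $|T_{\vec k}(\vs+m\ve)|\le k_d^{-d-1-m}$. At most $k^{d-1}$ tuples
have $k_d=k$, and $\sum_{k\ge2}k^{-2-m}\le2^{-m}$. This majorant does not depend on
$(q,\vs)$, and each term is continuous in $(q,\vs)$. Hence the sum is continuous on
$[3/4,1]\times W$.
\end{proof}

The function
\[
\Phi(s,\rho)=\frac{\rho^{1-s}-1}{1-\rho},\qquad \Phi(s,1)=s-1,
\]
is holomorphic for $s\in\C$ and $\Re\rho>0$. Define $c_m(q,s)$ by the Taylor
expansion
\[
\Phi(s,q-y)=\sum_{m\ge0}c_m(q,s)\,y^m\qquad(|y|<q).
\]
Each $c_m=(-1)^m\partial_\rho^m\Phi(s,q)/m!$ is entire in $s$ and continuous in
$(q,s)$. Cauchy's estimate on the circle $|y|=2/3$ gives, for $s$ in a compact set,
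\begin{equation}\label{cm}
|c_m(q,s)|\le C\,(3/2)^m
\end{equation}
with $C$ independent of $q$ and $m$. Note also that $c_0(1,s)=s-1$.

Every compact $K\subset\C^d$ satisfies $K+N\ve\subset W$ for some integer $N\ge0$.
For such $N$, Lemma~\ref{lem:W} and \eqref{cm} give
\begin{equation}\label{tail}
|c_m(q,s_d)\,Z_q(\vs+m\ve)|\le C\,2^N(3/4)^m\qquad(\vs\in K,\ m\ge N).
\end{equation}

\begin{prop}\label{prop:trans}
Put $Y_q(\vs)=\zq(s_1,\dots,s_{d-2},s_{d-1}+s_d-1)$ if $d\ge2$, and
$Y_q(s)=q^{s-1}$ if $d=1$. Then, as meromorphic functions on $\C^d$,
\begin{equation}\label{trans}
\sum_{m\ge0}c_m(q,s_d)\,Z_q(\vs+m\ve)=Y_q(\vs).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{tail} the left side is meromorphic on $\C^d$, so it suffices to take
$\vs\in W$. Write $s=s_d$. For $k\ge2$ we have $1/x_k\le1/2<q$, and the two
expressions for the ratio in \eqref{ratio} give
\[
x_{k-1}^{1-s}-x_k^{1-s}
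=\frac{x_k^{1-s}}{[k]}\,\Phi\Bigl(s,q-\frac1{x_k}\Bigr)
=\sum_{m\ge0}c_m(q,s)\,\frac{x_k^{1-s-m}}{[k]} .
\]
Sum this over $k>n$, where $n\ge1$. Since $\Re s>1$, the left side telescopes to
$x_n^{1-s}$. If $d=1$, the choice $n=1$ gives \eqref{trans}. If $d\ge2$, take
$n=k_{d-1}$, multiply by $\prod_{j<d}x_{k_j}^{1-s_j}/[k_j]$, and sum over
$0<k_1<\dots<k_{d-1}$. The exponent of $x_{k_{d-1}}$ on the left becomes
$1-(s_{d-1}+s_d-1)$, so the left side is $Y_q(\vs)$. On the right the order of
summation may be changed by Lemma~\ref{lem:W} and \eqref{cm}, and \eqref{trans}
follows.
\end{proof}

\begin{rem}
We have $c_m(1,s)=(s-1)_{m+1}/(m+1)!$. So for $q=d=1$, \eqref{trans} is Ramanujan's
formula $\sum_{m\ge0}\frac{(s-1)_{m+1}}{(m+1)!}\bigl(\zeta(s+m)-1\bigr)=1$.
\end{rem}

\section{Proof of Main Theorem}\label{sec:proof}

Part (i) is Prop.~\ref{prop:cont}. For part (ii) we first work on
\[
V_d=\{\vs\in\C^d:\ u_j\notin\Z_{\le0}\text{ for }1\le j\le d\}.
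\]
The function $\zeta$ is holomorphic on $V_d$. By Prop.~\ref{prop:cont}, $\zq$ is
holomorphic near any given compact subset of $V_d$ once $q$ is close to $1$.

\begin{prop}\label{prop:lim}
As $\qup$, $\zq\to\zeta$ uniformly on every compact set $K\subset V_d$.
\end{prop}

\begin{proof}
It is equivalent to show that $Z_q\to Z_1$ uniformly on $K$. We use induction on
$d$ and, for fixed $d$, on the least $N\ge0$ with $K+N\ve\subset W$. The case $N=0$
is Lemma~\ref{lem:W}. For $N>0$ write \eqref{trans} as
\[
c_0(q,s_d)\,Z_q(\vs)=Y_q(\vs)-\sum_{m\ge1}c_m(q,s_d)\,Z_q(\vs+m\ve).
\]
First, $Y_q\to Y_1$ uniformly on $K$. This is clear if $d=1$. If $d\ge2$ it follows
from the induction on $d$, because the point $(s_1,\dots,s_{d-2},s_{d-1}+s_d-1)$ has
coordinates $u_1,\dots,u_{d-1}$ and so lies in $V_{d-1}$.

Next, each term of the series converges uniformly on $K$ to its value at $q=1$. This
follows from the induction on $N$, applied to $K+m\ve\subset V_d$. By \eqref{tail}
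the same is true of the whole series.

Thus the right side converges uniformly to its value at $q=1$, which is
$(s_d-1)Z_1(\vs)$ by \eqref{trans}. Finally $c_0(q,s_d)\to s_d-1$ uniformly on $K$,
and $s_d-1=u_d$ has no zero on $K$. Dividing completes the proof.
\end{proof}

The maximum principle now takes care of the points outside $V_d$.

\begin{thm}\label{thm:local}
Let $\va\in\C^d$, and let $L$ be the product of the functions $u_j-u_j(\va)$ that
define real hyperplanes of $\fS'_d$. There is a neighborhood of $\va$ on which
$L\zq$ is holomorphic for all $q$ close to $1$, and converges uniformly to $L\zeta$
as $\qup$.
\end{thm}

\begin{proof}
Put $\alpha_j=u_j(\va)$. Choose $\varepsilon>0$ so that, for each $j$, the disc
$|z-\alpha_j|\le\varepsilon$ contains no integer except possibly its center. Let
$\Delta$ be the polydisc on which all $|u_j-\alpha_j|\le\varepsilon$. For $q$ close
to $1$, the only hyperplanes of $\fS'_d$ that meet $\Delta$ are the real ones
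through $\va$. So $L\zq$ is holomorphic near $\Delta$ by Prop.~\ref{prop:cont}.

The torus on which all $|u_j-\alpha_j|=\varepsilon$ lies in $V_d$, so $L\zq$
converges uniformly on it by Prop.~\ref{prop:lim}. By the maximum principle, $L\zq$
converges uniformly on $\Delta$. The limit is holomorphic in the interior and equals
$L\zeta$ on the dense subset $\Delta\cap V_d$.
\end{proof}

Now let $\va\notin\fS_d$. If $\va\notin\fO_d$, then $L=1$ and Thm.~\ref{thm:local}
gives (ii). If $\va\in\fO_d$, then $L=s_{d-1}+s_d-a_{d-1}-a_d$, and $G_q=L\zq$
satisfies
\[
\zq(\va+z\ve)=\frac{G_q(\va)}{z}+\frac{\partial G_q}{\partial s_d}(\va)+O(z).
\]
By Thm.~\ref{thm:local}, $G_q$ and its derivatives at $\va$ tend to those of
$L\zeta$. Since $\zeta$ is holomorphic at $\va$, the two coefficients tend to $0$
and $\zeta(\va)$, respectively. The Main Theorem is proved. \qed

\begin{rem}
The choice of $\ve$ in the convention on $\fO_d$ does not affect the limit. The last
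step works for any direction $\vec v$ with $v_{d-1}+v_d\neq0$.
\end{rem}

\section{Special values of $\zq(s_1,s_2)$}\label{sec:val}

In \cite[\S6]{Zq}, values at pairs of non-positive integers are defined as iterated
limits. Their behavior as $\qup$ is found there by a separate computation with
Bernoulli numbers. It can also be read off from Thm.~\ref{thm:local}.

\begin{cor}
Let $m,n\ge0$ be integers. As $\qup$, the values
\[
\lim_{s_1\to-m}\ \lim_{s_2\to-n}\zq(s_1,s_2)\qquad\text{and}\qquad
\lim_{s_2\to-n}\ \lim_{s_1\to-m}\zq(s_1,s_2)
\]
tend to the corresponding iterated limits of $\zeta(s_1,s_2)$.
\end{cor}

\begin{proof}
At $\va=(-m,-n)$ we have $L=s_1+s_2+m+n$. Put $G_q=L\zq$. For $q<1$, only the terms
of \eqref{binom} with $r_1+r_2=m+n+2$ can contribute to $G_q(\va)$. In such a term
either $r_1\ge m+1$, and $(s_1)_{r_1}$ vanishes at $\va$, or $r_2\ge n+2$, and
$(s_2)_{r_2}\,g(u_2+r_2)$ vanishes at $\va$. Both factors are holomorphic at $\va$,
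so $G_q(\va)=0$. By Thm.~\ref{thm:local}, $G_1(\va)=0$ as well. Hence, for $q\le1$,
the two iterated limits are $\partial G_q/\partial s_1$ and
$\partial G_q/\partial s_2$ at $\va$. These converge by Thm.~\ref{thm:local}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AET} S.~Akiyama, S.~Egami and Y.~Tanigawa,
{\em Analytic continuation of multiple zeta-functions and their values at
non-positive integers}, Acta Arith.\ {\bf 98} (2001), 107--116.

\bibitem{GS} S.~Gun and B.~Saha,
{\em Multiple Lerch zeta functions and an idea of Ramanujan}, arXiv:1510.05835.

\bibitem{KNW} M.~Kaneko, N.~Kurokawa and M.~Wakayama,
{\em A variation of Euler's approach to values of the Riemann zeta function},
Kyushu J.\ Math.\ {\bf 57} (2003), 175--192; arXiv:math/0206171.

\bibitem{MSV} J.~Mehta, B.~Saha and G.~K.~Viswanadham,
{\em Analytic properties of multiple zeta functions and certain weighted variants,
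an elementary approach}, J.\ Number Theory {\bf 168} (2016), 487--508.

\bibitem{Ram} S.~Ramanujan,
{\em A series for Euler's constant $\gamma$}, Messenger of Math.\ {\bf 46} (1917),
73--80.

\bibitem{TS} N.~Tamang and P.~Sarkar,
{\em Meromorphic continuation of a $q$-analogue of multiple zeta function},
arXiv:2602.01052.

\bibitem{Zana} J.~Zhao,
{\em Analytic continuation of multiple zeta functions},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 128} (2000), 1275--1283.

\bibitem{Zq} J.~Zhao,
{\em $q$-Multiple zeta functions and $q$-multiple polylogarithms},
arXiv:math/0304448 (2003).

\end{thebibliography}

\end{document}
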